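\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\sbase}{\sigma_{\mathrm{base}}}
\newcommand{\ws}{\omega_\sigma}

\title{\textbf{Consistency of primitive combinatorial substitutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatorial substitution replaces each cell of a pattern of $\bbZ^d$ by a
finite pattern, and positions the images by means of concatenation rules.
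Jolivet and Kari showed that no algorithm can tell whether such rules are
consistent, or whether they create overlaps. They asked if consistency becomes
decidable for primitive substitutions.

We show that both properties remain undecidable for primitive two-dimensional
substitutions, even over a fixed alphabet. They are also undecidable when they
are only required of the patterns obtained by iterating the substitution. In
this form one letter is enough, and two letters are enough if all the rules
concern dominoes. For consistency, both bounds are optimal.
\end{abstract}

\section{Introduction}

A substitution on words, such as $1\mapsto 12$, $2\mapsto 1$, can be applied to
any word and iterated at will. In higher dimensions one must also say how the
images of different cells are placed with respect to each other. Take for
instance a single letter, with
\[
1\ \mapsto\ \begin{smallmatrix}1&1\\1&1\end{smallmatrix},
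\]
and ask that cells separated by $(1,0)$, $(0,1)$ or $(2,2)$ have images
separated by $(2,0)$, $(0,2)$ or $(5,4)$ respectively. Two applications of
these \emph{concatenation rules} produce a $4\times4$ square. A third is
impossible: the square contains two cells separated by $(2,2)$, and the first
two rules put their images at relative position $(4,4)$, against the third rule.

Such a substitution is called \emph{inconsistent}. A substitution may also be
\emph{overlapping}, if the images of two distinct cells can collide. Jolivet and
Kari \cite{JK12} proved that both properties are undecidable in dimension two.
Their substitutions send each letter to a single cell, and their alphabets grow
with the instance. They left open the case of \emph{primitive} substitutions,
in which every letter eventually produces all the letters. We treat this case
in two forms.
\begin{enumerate}
\item \emph{All patterns are considered}, as in \cite{JK12}. We prove that
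consistency and overlapping are undecidable for primitive substitutions that
have square images and can be iterated forever on each letter. This holds for
domino rules, and it also holds over a fixed alphabet
(Theorems~\ref{theo:cons} and~\ref{theo:over}). The question of \cite{JK12}
thus has a negative answer.
\item \emph{Only the iterates of the letters are considered.} This is the form
that matters when a substitution is used to generate tilings. We prove that
both properties are undecidable for primitive domino substitutions on two
letters, and for substitutions on one letter (Theorems~\ref{theo:itcons}
and~\ref{theo:itover}). With three letters, consistency is undecidable even
when all the iterates are rectangles. Without primitivity, it is undecidable in
dimension one (Corollary~\ref{coro:dim1}).
\end{enumerate}
Together with two simple decidability results (Section~\ref{sec:dec}), this
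gives the following picture for the consistency of primitive two-dimensional
substitutions over a fixed alphabet.
\begin{center}
\begin{tabular}{l|l|l}
 & on all patterns & on the iterates\\ \hline
domino rules & decidable & undecidable iff $|\mcA|\geq2$\\
arbitrary rules & undecidable for some $\mcA$, not for $|\mcA|=1$
 & undecidable for $|\mcA|=1$
\end{tabular}
\end{center}
We do not determine the smallest alphabet in the lower left entry.

Concatenation rules go back to \cite{ABS04,Fer07}; see also the survey
\cite{Fra08}. We know of no strengthening of the undecidability theorems of
\cite{JK12}. A sufficient condition for the consistency of all iterates, in a
geometric model, is given in \cite{ANZ24}. Section~\ref{sec:all} builds on the
reductions of \cite{JK12} and on snake tiling problems
\cite{Ebb82,Kar02,AKKRS09,AB23}, from which we borrow the coding of colors by
bumps and dents. Section~\ref{sec:iter} does not use snakes. It exploits the
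sliding of supertiles along \emph{fault lines}, a phenomenon known in non-Pisot
substitution tilings \cite{Fra08,FS09}, and shows that this sliding can check a
tiling of the hyperbolic plane in the sense of \cite{Rob78,Kar07}. Viewing
patterns as projections from a space of higher dimension is familiar from
\cite{ABS04}. Undecidable intersection problems for self-affine sets, defined
by several different linear maps, appear in \cite{JK14}.

\section{Definitions}

\subsection{Patterns and substitutions}

We use the model of \cite{JK12}. A \emph{cell} $[x,t]$ has a position
$x\in\bbZ^d$ and a type $t$ in a finite alphabet $\mcA$. A \emph{pattern} is a
finite set of cells with distinct positions. A \emph{substitution} $\sigma$
consists of a \emph{base pattern} $\sbase(t)$ for each $t\in\mcA$ and of
finitely many \emph{rules} $(t,t',u)\mapsto v$, with $u,v\in\bbZ^d$ and
$u\neq0$. No two rules have the same left-hand side, where $(t,t',u)$ and
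$(t',t,-u)$ are regarded as the same. A \emph{domino rule} has
$u\in\{\pm(1,0),\pm(0,1)\}$, and a \emph{domino substitution} has only domino
rules. Unless otherwise stated, $d=2$.

\subsection{Consistency and overlapping}

The rules turn each pattern $P$ into a graph. A rule $(t,t',u)\mapsto v$ gives
an \emph{edge} from $[x,t]$ to $[x+u,t']$ whenever both cells are in $P$. The
\emph{image vector} of this edge is $v$, or $-v$ if it is crossed backwards.
The image vector $\ws(\gamma)$ of a walk $\gamma$ is the sum over its edges.
The pattern $P$ is \emph{covered} if its graph is connected. For a covered
pattern $P$, the substitution is
\begin{itemize}
\item \emph{consistent on $P$} if $\ws(\gamma)=0$ for every closed walk
$\gamma$ of $P$;
\item \emph{non-overlapping on $P$} if, for every walk $\gamma$ of $P$ between
distinct cells, from type $t$ to type $t'$, the patterns $\sbase(t)$ and
$\sbase(t')+\ws(\gamma)$ have no position in common.
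\end{itemize}
When both hold, placing the base patterns according to the image vectors
defines a pattern $\sigma(P)$, up to translation. We call $\sigma$
\emph{consistent}, or \emph{non-overlapping}, if it is so on every covered
pattern.

\subsection{Iterates and primitivity}

Let $\sigma^0(t)=\{[0,t]\}$. If $\sigma^n(t)$ is defined and covered, and
$\sigma$ is consistent and non-overlapping on it, let $\sigma^{n+1}(t)$ be its
image. The patterns so defined are the \emph{iterates} of $\sigma$. We call
$\sigma$ \emph{iterable} if $\sigma^n(t)$ is defined for all $n$ and $t$, and
\emph{primitive} if every letter has an iterate containing all the letters. It
is \emph{consistent on its iterates} if it is consistent on each covered
iterate, and likewise for non-overlapping.

In all our constructions every iterate is covered. In the primitive ones, each
base pattern already contains all the letters.

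\section{Undecidability on all patterns}
\label{sec:all}

Fix a recursively enumerable, non-recursive set $E$ of positive integers. We
use a fixed set of Wang tiles, whose north and south colors lie in
$\{1,\dots,q\}$. It has a special north color $h$, a special west and east
color $\#$, and the following properties.
\begin{itemize}
\item[(W1)] If one tile matches on top of another, then both or neither have
west color $\#$, and both or neither have east color $\#$.
\item[(W2)] No tile with south color $1$ or $2$ has east color $\#$.
\item[(W3)] We have $m\in E$ if and only if some validly tiled rectangle has an
even number of rows, has the color $\#$ exactly on its left and right sides,
has a bottom side beginning with $1^{m-1}2$, and has north color $h$ on its
upper left tile.
\end{itemize}
The usual simulation of a Turing machine by tiles \cite{Rob71} gives such a
set. The first row reads $1^{m-1}23\cdots3$, with at least one $3$, and writes
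the initial configuration. The colors in the two extreme columns carry a mark.
The machine accepts on the leftmost cell, and an accepting configuration may be
repeated.

\subsection{Snakes}

Let $W=3q$. For $U,V\subseteq\{1,\dots,q\}$, let $\mu(U,V)$ be the lattice path
that follows the axis from $(1,0)$ to $(W,0)$ with the following detours. For
$c\in U$, it goes from $(3c-2,0)$ to $(3c-1,0)$ through $(3c-2,1)$ and
$(3c-1,1)$. For $c\in V$, it goes from $(3c-1,0)$ to $(3c,0)$ through
$(3c-1,-1)$ and $(3c,-1)$. Then
\begin{equation}\label{eq:bump}
\mu(U,V)\text{ and }\mu(U',V')+(0,2)\text{ are disjoint}
\iff U\cap V'=\varnothing .
\end{equation}
We assemble snakes from the following directed paths, called \emph{pieces}.
Each is entered and left by a unit step in a prescribed direction.
\begin{itemize}
\item The \emph{start} $s$ is one cell, left westwards. The \emph{end} $e$ is
one cell, entered southwards.
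\item For $i=1,2$, the piece $I_i$ is $\mu(\{i\},\varnothing)$, entered,
traversed and left westwards.
\item For a tile $t$ with north color $i$ and south color $j$, the pieces
$t^{\rightarrow}$ and $t^{\leftarrow}$ are
$\mu(\{i\},\{1,\dots,q\}\setminus\{j\})$, entered, traversed and left in the
direction of the arrow.
\item The \emph{turns} $L$ and $R$ have three cells and go north. The turn $L$
is entered westwards and left eastwards, and $R$ does the opposite.
\item The piece $F$ has two cells and goes west. It is entered westwards and
left southwards. The piece $D$ is one cell, entered and left southwards.
\end{itemize}
The pieces may follow each other as listed below, where $t$ and $t'$ are tiles.
\[
\begin{array}{ll}
s\to I_2,\qquad I_1,I_2\to I_1,L, & F,D\to D,e,\\[2pt]
L\to t^{\rightarrow}\text{ and }t^{\leftarrow}\to L
 & \text{if }\mathrm{west}(t)=\#,\\[2pt]
t^{\rightarrow}\to R\text{ and }R\to t^{\leftarrow}
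 & \text{if }\mathrm{east}(t)=\#,\\[2pt]
t^{\rightarrow}\to t'^{\rightarrow}\text{ and }t'^{\leftarrow}\to t^{\leftarrow}
 & \text{if }\mathrm{east}(t)=\mathrm{west}(t')\neq\#,\\[2pt]
t^{\leftarrow}\to F & \text{if }\mathrm{west}(t)=\#\text{ and }\mathrm{north}(t)=h.
\end{array}
\]
Give each cell of each piece a letter of its own. A \emph{link} is a triple
made of two letters that may follow each other, within a piece or across
pieces, and of the step from the first to the second. A \emph{run} is a
self-avoiding directed path of links from $s$ to $e$. Its \emph{input} is its
number of pieces $I_1$ and $I_2$.

\begin{lemm}\label{lemm:run}
If a run has input $m$, then $m\in E$. Its end lies $mW+2$ columns to the left
of its start, and the $mW+1$ positions immediately to the left of the start
carry letters other than $e$. Conversely, every $m\in E$ is the input of a run
whose end is on the same row as its start.
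\end{lemm}

\begin{proof}
Put the start at $(mW+1,0)$. The pieces $I_i$ fill the columns $1,\dots,mW$ at
height $0$, and the first turn begins at $(0,0)$. The run then draws rows of
tiles at heights $2,4,\dots$, alternately eastwards and westwards. Each row
matches horizontally and has $\#$ exactly at its two ends. By \eqref{eq:bump},
tiles lying on top of each other match. Two consecutive rows share one end, so
by (W1) they share both.

By \eqref{eq:bump} and (W2), the first row extends beyond the pieces $I_i$ and
its south colors begin with $1^{m-1}2$. The last row goes west and ends with
north color $h$. So $m\in E$ by (W3). After this row the run stays in column
$-1$ from the second cell of $F$ on, which gives the position of the end.

Conversely, a rectangle as in (W3) is traced by a path of this form, which is
self-avoiding by \eqref{eq:bump}. The descent can be stopped at $(-1,0)$.
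\end{proof}

\subsection{Locks}

To obtain primitivity we must connect all the letters to each other, without
creating new loops. We attach each letter to a background by a path that
blocks all its other connections.

\begin{lemm}\label{lemm:lock}
Let $\tau$ be a substitution whose base patterns are single cells at the
origin, and whose non-domino rules $(t,t',u)\mapsto v$ have $u$ horizontal. One
can compute a primitive, iterable substitution $\sigma$, whose base patterns
are squares of equal size, such that $\sigma$ is consistent if and only if
$\tau$ is, and $\sigma$ is overlapping if and only if $\tau$ is.

The numbers of letters and of rules of $\sigma$ are bounded in terms of those
of $\tau$. It has at most three times as many non-domino rules as $\tau$.
\end{lemm}

\begin{proof}
For each letter $t$ of $\tau$, form a list $z_{t,0},\dots,z_{t,r}$ of distinct
vectors, where $r$ depends on $t$. Begin with $0$. Continue with the eight
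positions around $0$, counterclockwise from $(1,0)$ to $(1,-1)$. Then list the
other positions at which a cell $[0,t]$ can have a neighbor for $\tau$. End
with $z_{t,r}=z_{t,r-1}-(0,1)$. Let $t_0=t$, let $t_1,\dots,t_{r-1}$ be new
letters, and let $t_r=\circ$ be a new letter common to all $t$. The \emph{lock}
of $t$ is the pattern $\{[z_{t,i},t_i]:0\leq i\leq r\}$.

Let $Q$ be a large $N\times N$ square that contains one copy of each lock and
is filled with $\circ$ elsewhere. The distances between the locks, and from the
locks to the boundary, are taken much larger than the vectors $u$ in the rules
of $\tau$. Let $J>2\max\|z_{t,i}\|_\infty$ be an integer. Every base pattern of
$\sigma$ is $Q$. The rules of $\sigma$ are:
\begin{itemize}
\item the \emph{old} rules $(t,t',u)\mapsto JNv$, one for each rule
$(t,t',u)\mapsto v$ of $\tau$;
\item the rules $(t_i,t_{i+1},u)\mapsto Nu$, where $u=z_{t,i+1}-z_{t,i}$;
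\item the rules $(\circ,\circ,u)\mapsto Nu$, for $u=(1,0)$ and $u=(0,1)$.
\end{itemize}
The counts in the statement are clear. On a covered pattern with no old edge,
$\sigma$ places the image of the cell at $x$ at position $Nx$, so it is
consistent and non-overlapping there. A square tiled by copies of $Q$ is such a
pattern. Hence $\sigma$ is iterable and primitive.

Now let $P$ be a covered pattern with an old edge, and let $P_0$ be the
component of this edge in the graph of old edges. Each cell $[x,t]$ of $P_0$
has a neighbor in $P_0$. This neighbor occupies a position $x+z_{t,j}$ with
$0<j<r$, so $[x+z_{t,j},t_j]\notin P$. For $0<i<r$, a cell of type $t_i$ can
only be adjacent to the previous and the next cell of its lock. The part of the
lock attached to $[x,t]$ is therefore a dead end. So $P$ consists of $P_0$ with
disjoint pendant paths.

Consider a walk from the $i$th cell of the lock of $c=[x,t]\in P_0$ to the
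$j$th cell of the lock of $c'=[x',t']\in P_0$. Its image vector is
\[
N\big(J\omega_\tau(\gamma)+z_{t',j}-z_{t,i}\big),
\]
where $\gamma$ is a walk of $P_0$ from $c$ to $c'$. It vanishes if and only if
$\omega_\tau(\gamma)=0$ and $z_{t',j}=z_{t,i}$, and the two squares overlap
exactly when it vanishes. If $c=c'$, the second equality forces $i=j$. Thus an
inconsistency or an overlap of $\sigma$ on $P$ gives one of $\tau$ on $P_0$.
The converse holds because a pattern covered for $\tau$ is covered for
$\sigma$, with image vectors multiplied by $JN$.
\end{proof}

\subsection{Undecidability of consistency}

\begin{theo}\label{theo:cons}
Consistency is undecidable for primitive, iterable, non-overlapping
substitutions whose base patterns are squares of equal size. This holds under
either of the following further restrictions:
\begin{itemize}
\item[(a)] all the rules are domino rules;
\item[(b)] the alphabet and the number of rules are fixed, and at most three
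rules are not domino rules.
\end{itemize}
\end{theo}

\begin{proof}
We start with (b). For $n\geq1$, add to the links the \emph{long link}
$(e,s,(nW+2,0))$. Let $\tau_n$ send each letter to one cell at the origin and
each link to $(1,0)$, as in \cite[Section~3.1]{JK12}.

The type of a cell determines the positions of its predecessor and of its
successor, and these two positions differ. So every covered pattern is a
directed path or a directed cycle. On a path, $\tau_n$ is consistent and
non-overlapping. On a cycle of length $\ell$ it is inconsistent. It is still
non-overlapping there, since the image vector of a walk between distinct cells
has a first coordinate not divisible by $\ell$.

It remains to show that a cycle exists if and only if $n\in E$. If $n\in E$,
the long link closes the run given by Lemma~\ref{lemm:run}. Conversely, a cycle
must contain $e$. Otherwise it would consist only of pieces $I_1$, only of
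pieces $D$, or only of tiles and turns, and in each case its total displacement
would be nonzero. So a cycle consists of runs joined by long links. Let
$m_1,\dots,m_k\in E$ be their inputs. The start of each run has a cell $e$ at
distance $nW+2$ on its left, so $m_i\leq n$ by Lemma~\ref{lemm:run}. The total
horizontal displacement $\sum_i(n-m_i)W$ is zero. Hence all $m_i$ equal $n$,
and $n\in E$.

Lemma~\ref{lemm:lock} applied to $\tau_n$ now proves (b). For (a), replace the
long link by a new piece that starts just below $e$, makes $nW+2$ steps east,
and is left northwards into $s$. The run of Lemma~\ref{lemm:run} has no cell
below the row of its start, so the same proof applies.
\end{proof}

\subsection{Undecidability of overlapping}

\begin{theo}\label{theo:over}
There is a fixed alphabet over which overlapping is undecidable for primitive,
iterable, consistent domino substitutions whose base patterns are squares of
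equal size.
\end{theo}

\begin{proof}
We dilate and shift two marked letters, as in \cite[Section~3.2]{JK12}. Let
$v_s=(1,0)$, $v_e=(2nW+5,0)$, and $v_t=0$ for the other letters. Let $\tau'_n$
send each letter to one cell at the origin, and each link $(t,t',u)$ to
$2u+v_{t'}-v_t$. There is no long link. This substitution places the image of
$[x,t]$ at $2x+v_t$, so it is consistent.

By parity, an overlap can only involve a cell $[x,s]$ and a cell $[x',e]$, and
it occurs exactly when $x-x'=(nW+2,0)$. A covered pattern containing both cells
is a run. By Lemma~\ref{lemm:run}, $\tau'_n$ is overlapping if and only if
$n\in E$. We conclude with Lemma~\ref{lemm:lock}.
\end{proof}

\begin{rema}
The patterns on which these substitutions fail never occur in their iterates.
One could therefore hope that the iterates are easier to control. The next
section shows that they are not.
\end{rema}

\section{Undecidability on the iterates}
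\label{sec:iter}

A position in the $n$th iterate will be a sum of $n$ terms of the form
$\lambda^{2i}X-\lambda^iz$, one for each level $i$. An equality between two
such sums compares the choice made at level $i$ with the choices made at levels
$2i$ and $2i+1$. We first show that such comparisons can check a computation.

\subsection{Pentagonal tiles and contacts}

A \emph{pentagonal tile} $(p;\ell,r;q,q')$ has a top color $p$, left and right
colors $\ell,r$, and two bottom colors $q,q'$. The \emph{blank} tile has all
its colors equal to $0$. A \emph{finite tiling} is a sequence of tiles
$t_j=(p_j;\ell_j,r_j;q_j,q'_j)$, $j\geq0$, almost all blank, such that
\begin{equation}\label{eq:tiling}
\ell_0=0,\qquad \ell_{j+1}=r_j,\qquad p_{2j}=q_j,\qquad p_{2j+1}=q'_j
\qquad(j\geq0).
\end{equation}
It is \emph{nontrivial} if some tile is not blank. The following lemma adapts
the simulation of Turing machines in the hyperbolic plane \cite{Rob78}.

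\begin{lemm}\label{lemm:penta}
It is undecidable whether a finite set of pentagonal tiles, containing the
blank tile, has a nontrivial finite tiling. This holds for sets in which every
nonblank tile has $p\neq0$, and every nontrivial finite tiling has $t_0$
nonblank.
\end{lemm}

\begin{proof}
Let $\Gamma$ be a finite set, $h\in\Gamma$ and
$f:(\Gamma\cup\{\#\})^2\to\Gamma$. Let $\rho_0$ be the empty word, let
$\rho_1=f(\#,\#)$, and if $\rho_k=\gamma_1\cdots\gamma_k$ let
\[
\rho_{k+1}=f(\#,\gamma_1)f(\gamma_1,\gamma_2)\cdots f(\gamma_k,\#).
\]
It is undecidable whether $h$ occurs in some $\rho_k$. Indeed, two steps can
simulate one step of a cellular automaton of radius one, started from a single
non-quiescent cell: the first step pairs neighbors and the second applies the
local rule. Such an automaton can simulate a Turing machine.

Take the blank tile, the \emph{start tile}
$(\triangleright;0,\#;\triangleright,\#)$, and the tiles
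\[
(*;x,x;*,*),\qquad(\gamma;x,\gamma;f(x,\gamma),*),\qquad
(\#;x,\#;f(x,\#),\#),\qquad(h;x,0;0,0),
\]
for $x\in\Gamma\cup\{\#\}$ and $\gamma\in\Gamma\setminus\{h\}$. Add their
\emph{truncations}, in which one or both bottom colors are replaced by $0$.

Begin with the start tile and use no truncation. Then \eqref{eq:tiling}
determines each tile in turn, and we stop at the first tile with top color $h$.
Call the result the reference sequence. The left color of $t_1$ is $\#$, and
that of each later tile is the last top color other than $*$ before it. By
induction on $k$, the top colors at the indices $2^k\leq j<2^{k+1}$ spell
$\rho_k\#$ with symbols $*$ inserted, as far as the sequence goes. So the
reference sequence is finite if and only if $h$ occurs. In that case we get a
nontrivial finite tiling by truncating the bottom colors that point beyond its
end.

Conversely, consider a nontrivial finite tiling. If $p_j=\triangleright$ and
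$j>0$, then $j$ is even and $p_{j/2}=\triangleright$. By descent,
$\triangleright$ is a top color only at index $0$. Every nonblank tile with
another top color has $\ell\neq0$. Hence the nonblank tiles are
$t_0,\dots,t_J$ for some $J$, and $p_0=\triangleright$. By induction they agree
with the reference sequence up to truncation. Since $r_J=0$, we have $p_J=h$.
\end{proof}

Fix such a tile set, with colors $0,\dots,K-1$ and $K\geq2$. Number its tiles
$1,\dots,m$, with the blank tile as number $1$, and let number $0$ be a second
copy of the blank tile. Put
\[
\lambda=320K^2(m+1),\qquad Z=8K^2\lambda,\qquad C_k=10Z(m+1+k)
\quad(0\leq k\leq m).
\]
If tile $k$ is $(p;\ell,r;q,q')$, put
\[
X_k=C_k+4K(q+\lambda q'),\qquad
z_k=\begin{cases}4(Kp-\ell+\lambda r)&\text{if }k\geq1,\\
\lambda&\text{if }k=0.\end{cases}
\]
All these numbers are multiples of $4$, and
\begin{equation}\label{eq:bounds}
0\leq z_k\leq Z/2,\qquad C_k\leq X_k\leq C_k+Z,\qquad
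10Z\leq C_k\leq\lambda^2/2-10Z .
\end{equation}
Moreover $(X_1,z_1)=(C_1,0)$ and $(X_0,z_0)=(C_0,\lambda)$.

For $n\geq1$, $\mathbf k,\mathbf k'\in\{0,\dots,m\}^n$ and
$\varepsilon\in\{0,1\}$, let
\begin{equation}\label{eq:contact}
X=\sum_{i=0}^{n-1}\lambda^{2i}(C_{k'_i}-X_{k_i}),\qquad
z=\varepsilon\lambda^n-\sum_{i=0}^{n-1}\lambda^iz_{k_i}.
\end{equation}
We call $(\mathbf k,\mathbf k',\varepsilon)$ a \emph{contact} of order $n$ if
$X=z$. The contact is \emph{true} if $X=0$, and \emph{false} otherwise.

\begin{lemm}\label{lemm:contact}
A contact is false if and only if $k_0\geq2$. If a false contact exists, then
there is a nontrivial finite tiling. If there is a nontrivial finite tiling,
then there is a false contact with $\varepsilon=0$.
\end{lemm}

\begin{proof}
Let $t_j$ be tile number $k_j$ for $j<n$, and the blank tile for $j\geq n$. Put
$r_{-1}=0$, $\bar q_{2i}=q_i$ and $\bar q_{2i+1}=q'_i$. Expanding
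\eqref{eq:contact} gives $X-z=\sum_{j\geq0}a_j\lambda^j$, where
\[
a_j=80K^2\delta_j+4K(p_j-\bar q_j)+4(r_{j-1}-\ell_j)+\eta_j .
\]
Here $\delta_{2i+1}=k'_i-k_i$ for $i<n$, and the other $\delta_j$ are zero. The
term $\eta_j\in\{-1,0,1\}$ collects $+1$ if $1\leq j\leq n$ and $k_{j-1}=0$,
and $-\varepsilon$ if $j=n$.

We have $|a_j|<80K^2m+4K^2<\lambda$, so $X=z$ if and only if all the $a_j$
vanish. Suppose that $a_j=0$. Reducing modulo $4$ gives $\eta_j=0$. Reducing
modulo $4K$ then gives $r_{j-1}=\ell_j$, and $|p_j-\bar q_j|<K$ gives
$\delta_j=0$ and $p_j=\bar q_j$. Thus in a contact we have
$\mathbf k=\mathbf k'$, the sequence $(t_j)$ is a finite tiling, and
$X=-4K\sum_jp_j\lambda^j$. This number is nonzero exactly when the tiling is
nontrivial, that is, when $k_0\geq2$.

Conversely, given a nontrivial finite tiling, let $\mathbf k=\mathbf k'$ list
the numbers in $\{1,\dots,m\}$ of its tiles, up to the last nonblank one. With
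$\varepsilon=0$, all the $a_j$ vanish.
\end{proof}

\subsection{Lifted substitutions}

For an integer $H\geq2$, define two linear maps on $\bbR^3$ by
\[
\pi(X,y,z)=(X-z,y),\qquad M(X,y,z)=(\lambda^2X,Hy,\lambda z).
\]
We call $X-z$ the \emph{abscissa} and $y$ the \emph{row} of a point. We will
describe a substitution by a \emph{lift} $\hat u\in\bbR^3$ for each rule and a
finite set $T_1(t)$ of cells with positions in $\bbR^3$ for each letter. The
rules are $(t,t',\pi\hat u)\mapsto\pi M\hat u$, and $\sbase(t)=\pi T_1(t)$. Put
$T_0(t)=\{[0,t]\}$ and
\[
T_{n+1}(t)=\bigcup_{[v,s]\in T_n(t)}\big(Mv+T_1(s)\big)
=\bigcup_{[v,s]\in T_1(t)}\big(M^nv+T_n(s)\big),
\]
where cells are counted with multiplicity. The terms of the first union are the
\emph{blocks} of $T_{n+1}(t)$, and those of the second are its \emph{parts}.

An edge from $[\pi v,t]$ to $[\pi v',t']$, given by a rule with lift $\hat u$,
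is \emph{exact} if $v'-v=\hat u$. We call $T_n(t)$ \emph{exact} if all the
edges of its projection are exact.

\begin{lemm}\label{lemm:lift}
Suppose that:
\begin{itemize}
\item[(L1)] each $T_1(t)$, and the union $T_1(t)\cup(M\hat u+T_1(t'))$ for each
rule $(t,t',\pi\hat u)$, is connected by exact edges;
\item[(L2)] the cells of each $T_n(t)$ project to distinct positions.
\end{itemize}
If $T_0(t),\dots,T_{n-1}(t)$ are exact, then $\sigma^n(t)=\pi T_n(t)$. This
pattern is covered, and $\sigma$ is consistent on it if and only if $T_n(t)$ is
exact.
\end{lemm}

\begin{proof}
By (L1) and induction, $T_n(t)$ is connected by exact edges. A walk of exact
edges from $v$ to $v'$ has image vector $\pi M(v'-v)$. So if $T_n(t)$ is exact,
then $\sigma$ is consistent on its projection, and places the image of the cell
lifted at $v$ at $\pi Mv$. These images form $\pi T_{n+1}(t)$, without overlap
by (L2).

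If an edge from $v$ to $v'$ is not exact, then $v'-v-\hat u=(X,0,X)$ with
$X\neq0$. This edge, followed by an exact walk back to $v$, is a closed walk
with image vector $-\pi M(X,0,X)=((\lambda-\lambda^2)X,0)\neq0$.
\end{proof}

We need two more notions. Suppose that each letter has a \emph{width}
$w(t)\in\bbR^3$ with $\pi w(t)=(1,0)$. The \emph{word} $t_1\cdots t_k$
\emph{placed at $v$} is the set of cells $[v+w(t_1)+\dots+w(t_{i-1}),t_i]$. Its
width is $\sum_iw(t_i)$.

A set of cells in the top row of $T_n(t)$ is an \emph{upper rim} if their
coordinates $(X,z)$ are the sums
$\sum_{i<n}(\lambda^{2i}X_{k_i},\lambda^iz_{k_i})$, for
$\mathbf k\in\{0,\dots,m\}^n$. A \emph{lower rim} is defined in the bottom row,
with the sums $\sum_{i<n}(\lambda^{2i}C_{k'_i},0)$. By \eqref{eq:bounds}, the
abscissas of a rim lie in $[0,\frac23\lambda^{2n}]$. Now let $n\geq1$, and take
a part with an upper rim and a part with a lower rim, the two rims lying in
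consecutive rows.
\begin{itemize}
\item[(R1)] If the horizontal offset of the two parts is at least
$\lambda^{2n}$, then the rims are at horizontal distance at least
$\lambda^{2n}/3>4$.
\item[(R2)] If the parts come from cells at $v$ and $v+(0,1,\varepsilon)$, then
the rim cells indexed by $\mathbf k$ and $\mathbf k'$ differ by $(X,1,z)$, with
$X$ and $z$ as in \eqref{eq:contact}. Their horizontal distance is a multiple
of $4$. It is zero exactly for contacts, and an edge with lift $(0,1,0)$
between them is exact exactly for true contacts.
\end{itemize}

\subsection{Undecidability of consistency}

\begin{theo}\label{theo:itcons}
It is undecidable whether a primitive substitution is consistent on its
iterates, in each of the following classes:
\begin{itemize}
\item[(a)] domino substitutions on three letters, all of whose iterates are
rectangles;
\item[(b)] domino substitutions on two letters, with four rules;
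\item[(c)] substitutions on one letter, with three rules.
\end{itemize}
This holds for substitutions that are either iterable or inconsistent on some
iterate.
\end{theo}

\begin{proof}
In each case we build a lifted substitution that satisfies (L1), (L2) and the
following property.
\begin{itemize}
\item[(L3)] Each $T_1(t)$ is exact. For $n\geq1$, every inexact edge between
two parts of $T_{n+1}(t)$ comes from a false contact, as in (R2). Every false
contact of order $n$ with $\varepsilon=0$ gives an inexact edge in
$T_{n+1}(a)$.
\end{itemize}
By Lemma~\ref{lemm:contact}, all the $T_n(t)$ are then exact if and only if
there is no nontrivial finite tiling. The theorem follows from
Lemmas~\ref{lemm:penta} and~\ref{lemm:lift}.

\medskip\noindent\emph{(a) Rectangles.}
Let $H=2$ and $\mcA=\{a,b,c\}$, with widths
\[
w(a)=w(b)=\alpha=(\tfrac32,0,\tfrac12),\qquad
w(c)=\beta=(\tfrac12,0,-\tfrac12).
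\]
The rules are the nine triples $(t,t',(1,0))$, with lift $w(t)$, and
$(a,b,(0,1))$, with lift $(0,1,0)$. The set $T_1(t)$ consists of two words of
width $Mw(t)$, placed at $(0,0,0)$ and $(0,1,0)$. Its columns, written with the
upper letter on top, are of the forms
\[
\tbinom ba,\qquad\tbinom cc,\qquad\tbinom aa,\qquad\tbinom bb .
\]
The first two forms occur in every $T_1(t)$. The third occurs only in $T_1(a)$,
exactly at the coordinates $(X,z)=(X_k,z_k)$. The fourth occurs only in
$T_1(b)$, exactly at the coordinates $(C_k,0)$.

Such words exist. Indeed
\[
(X,0,z)=\tfrac{X+z}2\,\alpha+\tfrac{X-3z}2\,\beta,
\]
and both coefficients are positive integers when $X,z$ are even and $X>3|z|$.
This applies to $M\beta$. By \eqref{eq:bounds} it applies to the differences
between consecutive terms of $0,(X_0,0,z_0),\dots,(X_m,0,z_m),M\alpha$, and of
$0,(C_0,0,0),\dots,(C_m,0,0),M\alpha$. Fill each of these gaps with columns of
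width $\alpha$, followed by columns of width $\beta$.

By induction, each row $0\leq y<2^n$ of $T_n(t)$ is a word of width $M^nw(t)$
placed at $(0,y,0)$. So $\pi T_n(t)$ is a rectangle, (L2) holds, and all
horizontal edges are exact. The vertical edges of $T_1(t)$ are exact too. For
(L1), the only point to check is the vertical rule, and $(X_1,z_1)=(C_1,0)$
provides an exact edge.

For $n\geq1$, the letters $a$ in the top row of $T_n(t)$ form an upper rim if
$t=a$, and there are none otherwise. The letters $b$ in the bottom row form a
lower rim if $t=b$, and there are none otherwise. A vertical edge between parts
joins the two parts coming from one column, which must be $\binom ba$. So (L3)
follows from (R2).

\medskip\noindent\emph{(b) Two letters.}
Let $H=7$ and $\mcA=\{a,b\}$, with $w(a)=(1,0,0)$ and $w(b)=(2,0,1)$. The rules
are $(a,a,(1,0))$ and $(a,b,(1,0))$ with lift $w(a)$, $(b,a,(1,0))$ with lift
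$w(b)$, and $(a,a,(0,1))$ with lift $(0,1,0)$. Let $T_1(b)$ be the word
$(ab)^\lambda a^{2\lambda^2-3\lambda}$ placed at $0$; its width is $Mw(b)$. Let
$T_1(a)$ be the word $a^{\lambda^2}$ placed at $0$, with two \emph{teeth} for
each $0\leq k\leq m$:
\begin{itemize}
\item the lower tooth consists of cells $a$ at $(C_k,-y,0)$, for $y=1,2,3$;
\item the upper tooth consists of a cell $a$ at $(X_k-3z_k,1,0)$, the word
$(ab)^{z_k}a$ placed at $(X_k-3z_k,2,0)$, and a cell $a$ at $(X_k,3,z_k)$.
\end{itemize}
The last letter of that word is at $(X_k,2,z_k)$. The cells $a$ in rows $3$ and
$-3$ are the upper and lower \emph{tips}. For $k\geq2$ we also put a cell $b$,
the \emph{cap}, at $(X_k+1,3,z_k)$; it will be useful for
Theorem~\ref{theo:itover}. Since $z_0>0$, both letters occur in $T_1(a)$.
Condition (L1) holds: horizontal neighbors are joined along row $0$, and
vertical neighbors by the tips of the teeth $k=1$.

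Let $w_n(a)=\lambda^{2n}$ and $w_n(b)=2\lambda^{2n}-\lambda^n$ be the abscissas
of $M^nw(a)$ and $M^nw(b)$. The \emph{box} of $T_n(t)$ is
\[
\{(x,y)\in\bbZ^2:0\leq x<w_n(t),\ |y|\leq(7^n-1)/2\}.
\]
We claim that $\pi T_n(t)$ lies in its box, that row $0$ of $T_n(t)$ is a word
of width $M^nw(t)$, and that the two ends of this word are the only cells in
the extreme columns of the box.

Assume this for $n$, and look at the parts of $T_{n+1}(t)$. The boxes of the
parts coming from a word follow each other without gap or overlap. By
\eqref{eq:bounds}, the boxes coming from the teeth and the cap numbered $k$
have their abscissas between $(C_k-2Z)\lambda^{2n}$ and $(C_k+2Z)\lambda^{2n}$.
These intervals are far from each other and from the sides of the box of
$T_{n+1}(a)$. This proves the claim for $n+1$. It also shows that the parts
have disjoint boxes, which gives (L2).

A horizontal edge between two parts joins the ends of their middle rows, for
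consecutive letters of a word, so it is exact. Two parts of type $a$ in
consecutive rows either come from cells that differ by $(0,1,0)$, or have boxes
with no abscissa in common. For $n=0$, these two facts show that $T_1(t)$ is
exact. For $n\geq1$, the top and bottom rows of the box of $T_n(b)$ are empty.
The letters $a$ in the top and bottom rows of $T_n(a)$ form an upper and a
lower rim. So (L3) follows from (R1) and (R2).

\medskip\noindent\emph{(c) One letter.}
Let $H=2Z+1$ and $\mcA=\{a\}$. The lifts are $(2,0,0)$, $(0,1,0)$ and
$(0,1,1)$, so that the rules are
\[
(2,0)\mapsto(2\lambda^2,0),\qquad(0,1)\mapsto(0,H),\qquad
(-1,1)\mapsto(-\lambda,H).
\]
The set $T_1=T_1(a)$ consists of the \emph{bar}
$\{(2j,0,0):0\leq j<\lambda^2\}$ and, for each $0\leq k\leq m$, of the teeth
\[
\{(C_k,-y,0):1\leq y\leq Z\}\qquad\text{and}\qquad
\{(X_k,y,\min(y,z_k)):1\leq y\leq Z\}.
\]
The tips are the cells in rows $\pm Z$. Condition (L1) holds: the three rules
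are realized respectively by the ends of the bars, by the tips of the teeth
$k=1$, and by the tips of the teeth $k=0$.

The set $T_1$ is exact. Distinct teeth on the same side of the bar are at
horizontal distance at least $8Z$. Between a cell of the bar and a cell in row
$\pm1$, the difference in $X$ is even and the upward difference in $z$ is $0$
or $1$. So the two cells can only be joined if they have the same $X$, and the
edge is then exact.

The abscissa of a cell of $T_n$ is a sum of terms $\lambda^{2i}X-\lambda^iz$
with $(X,y,z)\in T_1$ and $0\leq i<n$. Hence it lies in $[0,2\lambda^{2n}-2]$,
and the extreme values are only taken at $(0,0,0)$ and $(2\lambda^{2n}-2,0,0)$.
The box of $T_n$ is given by this interval and by $|y|\leq(H^n-1)/2$. For
$n\geq1$, the top and bottom rows of $T_n$ are rims.

Two parts of $T_{n+1}$ in the same row have horizontal offset at least
$2\lambda^{2n}$, with equality only for neighbors on the bar. This gives (L2),
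and the only edge between two such parts is an exact edge between extreme
cells. Two parts in consecutive rows either come from cells that differ by
$(0,1,\varepsilon)$, or have horizontal offset at least
$2\lambda^{2n}-\lambda^n\geq\lambda^{2n}$. An edge between them would join rim
cells at horizontal distance at most $1$. So (L3) follows from (R1) and (R2).
\end{proof}

\begin{rema}
In case (a), the iterate $\sigma^n(t)$ has height $2^n$ and width at least
$\lambda^{2n}/2$. So $\sigma$ generates tilings of the whole plane as soon as
it is iterable. The theorem also holds in every dimension $d\geq2$, by
embedding $\bbZ^2$ in $\bbZ^d$.
\end{rema}

Only one fault line is needed in the proof, and it fits in dimension one.

\begin{coro}\label{coro:dim1}
It is undecidable whether a one-dimensional substitution on seven letters, not
necessarily primitive, is consistent on its iterates.
\end{coro}

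\begin{proof}
Let $\varphi(t)$ and $\psi(t)$ be the upper and lower words of $T_1(t)$ in case
(a). Take the letters $a,b,c,a',b',c',s$. For $t\in\{a,b,c\}$, the base
patterns of $t$ and $t'$ are $\varphi(t)$ and the primed copy of $\psi(t)$,
written on the positions $0,2,4,\dots$. The base pattern of $s$ is
$\{[0,a],[1,b']\}$. The rules are $(a,b',1)\mapsto1$ and, for
$t,u\in\{a,b,c\}$,
\[
(t,u,2)\mapsto2|\varphi(t)|,\qquad(t',u',2)\mapsto2|\varphi(t)|.
\]
The iterates of the letters other than $s$ are paths, on which consistency is
automatic.

Let $Q_n$ carry the top row of $T_n(a)$ on the positions $0,2,\dots$, and the
primed bottom row of $T_n(b)$ on the positions $1,3,\dots$. For $n\geq1$, the
edges between these two rows are the contacts of order $n$ with
$\varepsilon=0$. The choice $\mathbf k=\mathbf k'=(1,\dots,1)$ gives a true
contact, so $Q_n$ is covered. To a cell with coordinates $(X,z)$ assign the
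number $2(\lambda^2X-\lambda z)$, plus $1$ if the cell is primed. The image
vector of an edge is the difference of these numbers if and only if the edge is
not a false contact. As in Lemma~\ref{lemm:lift}, we get
$\sigma^{n+1}(s)=Q_n$ up to and including the first $Q_n$ with a false contact,
if there is one, and $\sigma$ is inconsistent on that pattern.
\end{proof}

\subsection{Undecidability of overlapping}

\begin{theo}\label{theo:itover}
It is undecidable whether a primitive substitution that is consistent on its
iterates is non-overlapping on them, in each of the following classes:
\begin{itemize}
\item[(a)] domino substitutions on two letters, with five rules;
\item[(b)] substitutions on one letter, with five rules.
\end{itemize}
\end{theo}

\begin{proof}
We modify the constructions (b) and (c) of Theorem~\ref{theo:itcons}, so that
a false contact produces a collision. In both, the blocks of $T_n(t)$ have
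disjoint boxes, arranged in horizontal strips of height $H$. The tips of a
block are far from the left and right sides of its box. Call an upper tooth of
a block, and its tip, \emph{active} if its number is at least $2$. We first
prove:
\begin{itemize}
\item[$(\ast)$] If an active tip of $T_n(t)$ and a lower tip in the next row
are at horizontal distance at most $3$, then they are vertically adjacent and
their edge is inexact. Every inexact edge is of this form.
\end{itemize}
The two tips lie in different blocks, hence in different parts of some copy of
a set $T_{j+1}(s)$ with $j\geq1$. These parts are not in the same row, since
tips are far from the sides of the boxes. So the tips belong to two facing
rims. By (R1) and (R2) they form a contact, in which $k_0$ is the number of the
active tooth. Lemma~\ref{lemm:contact} and (L3) now give both assertions.

In each case we move a few cells of the base patterns and add rules. Let
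$\sigma'$ be the resulting substitution, and let $R_n(t)$ be obtained from the
projection of $T_n(t)$ by making the same moves in every block. We will check
that:
\begin{itemize}
\item[(i)] if $T_n(t)$ is exact, then $R_n(t)$ is a pattern with the same graph
and the same image vectors as the projection of $T_n(t)$;
\item[(ii)] otherwise, two cells of $R_n(t)$ from different blocks have the
same position.
\end{itemize}
Under (i), $\sigma'$ is consistent on $R_n(t)$, and the images of its cells are
the blocks of $R_{n+1}(t)$. So the iterates of $t$ are the patterns $R_n(t)$,
as long as $T_n(t)$ is exact, and $\sigma'$ is consistent on all of them. By
(ii), it overlaps on one of them if and only if some $T_n(t)$ is not exact,
which is undecidable.

\medskip\noindent\emph{(a) Two letters.}
Move each cap by $(-1,1)$, to the position just above its tip. Add the rule
$(a,b,(0,1))\mapsto(\lambda^2,0)$. Property (ii) follows from $(\ast)$.

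Suppose that $T_n(t)$ is exact. Before the move, a cap had a single edge,
coming from its tip, with image vector $(\lambda^2,0)$. The new rule restores
this edge. The cap now lies in the bottom row of the next strip, which contains
only lower tips and caps. By $(\ast)$, none of these is on it or next to it,
and no rule has $b$ as its lower letter. So the cap has no other edge. Finally,
a cell $b$ that is not a cap never has a cell just below it, so the new rule
creates no further edge. This proves (i).

\medskip\noindent\emph{(b) One letter.}
First multiply all abscissas by $3$, in the base pattern and on both sides of
the rules. Since $z_k\leq Z-2$, the last three cells of an upper tooth are
vertically aligned. In each active tooth, move the cell of row $Z-1$ by $(1,0)$
and the tip by $(0,1)$. Add the rules $(1,1)\mapsto(0,H)$ and
$(-1,2)\mapsto(0,H)$. Again (ii) follows from $(\ast)$.

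Suppose that $T_n(t)$ is exact. By $(\ast)$, the only edges at the moved cells
were the last two edges of the active teeth, with image vector $(0,H)$. After
the move, the cells taken from row $Z-1$ have abscissa $1$ modulo $3$, and all
other cells have abscissa $0$ modulo $3$. So the two new rules restore the lost
edges and create no other.

The three old rules preserve abscissas modulo $3$, and the cells with abscissa
$1$ modulo $3$ are far from each other. It remains to consider a moved tip. The
three rows around it contain only upper tips, which are far from it, lower
tips, and cells just above lower tips. By $(\ast)$, the last two kinds are at
horizontal distance at least $12$ from it. The old rules only reach horizontal
distance $6$, so (i) holds.
\end{proof}

\section{Decidability results}
\label{sec:dec}

The two observations below show that the restrictions (a) and (b) of
Theorem~\ref{theo:cons} cannot be imposed together, and that the alphabets in
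Theorem~\ref{theo:itcons}(b) and~(c) are as small as possible.

\begin{prop}\label{prop:fixed}
For each fixed alphabet, the consistency of domino substitutions is decidable.
\end{prop}

\begin{proof}
There are finitely many possible sets $\mathcal C$ of left-hand sides. Fix one.
To a closed walk in a pattern, associate the vector of $\bbZ^{\mathcal C}$ that
counts, with signs, the uses of each rule. These vectors generate a subgroup
$G_{\mathcal C}$ that does not depend on the right-hand sides. A substitution
with right-hand sides $(v_c)_{c\in\mathcal C}$ is consistent if and only if
$\sum_cg_cv_c=0$ for all $g\in G_{\mathcal C}$. It suffices to test a finite
generating set of $G_{\mathcal C}$, and these finitely many sets can be built
into the algorithm.
\end{proof}

By \cite[Theorem~3.1]{JK12}, this algorithm cannot be computed from the
alphabet. By Theorem~\ref{theo:over}, the proposition has no analogue for
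overlapping.

\begin{prop}\label{prop:one}
A substitution on one letter, with rules $u_i\mapsto v_i$, is consistent if and
only if every integer relation $\sum_in_iu_i=0$ implies $\sum_in_iv_i=0$. This
condition is decidable, and it always holds for domino substitutions.
\end{prop}

\begin{proof}
With a single letter, every sequence of steps $\pm u_i$ is a walk in some
pattern. So the signed counts of closed walks are exactly the integer relations
between the $u_i$, and the condition is one of linear algebra. A domino
substitution on one letter has at most one horizontal rule and one vertical
rule, so it has no nonzero relation.
\end{proof}

\section{Conclusion and open problems}

Primitivity does not help to decide whether a combinatorial substitution is
well defined, either on all patterns or on the patterns that it generates. For
consistency on the iterates, we have found the smallest alphabets. The
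following questions are not settled here.
\begin{itemize}
\item What is the smallest alphabet over which consistency on all patterns is
undecidable? It has at least two letters by Proposition~\ref{prop:one}. The
alphabet of Theorem~\ref{theo:cons} encodes a Turing machine and is large.
\item Is consistency on the iterates decidable for primitive substitutions in
dimension one, or for two-letter substitutions with rectangular iterates?
\item Our iterations only stop because of an inconsistency or an overlap. The
question in \cite{JK12} of whether all the successive images of a pattern are
covered is a different one, which our results do not answer.
\item Our constructions rely on the second expanding eigenvalue $\lambda$. Do
the problems of Section~\ref{sec:iter} become decidable under a Pisot
hypothesis that prevents unbounded sliding?
\end{itemize}

\begin{thebibliography}{AKKRS09}

\bibitem[AB23]{AB23}
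N.~Aubrun and N.~Bitar, \emph{Domino snake problems on groups},
arXiv:2307.12655, 2023.

\bibitem[ABS04]{ABS04}
P.~Arnoux, V.~Berth\'e and A.~Siegel, \emph{Two-dimensional iterated morphisms
and discrete planes}, Theoret. Comput. Sci. \textbf{319} (2004), 145--176.

\bibitem[AKKRS09]{AKKRS09}
L.~Adleman, J.~Kari, L.~Kari, D.~Reishus and P.~Sos\'{\i}k, \emph{The
undecidability of the infinite ribbon problem: implications for computing by
self-assembly}, SIAM J. Comput. \textbf{38} (2009).

\bibitem[ANZ24]{ANZ24}
S.~Akiyama, Y.~Nagai and S.-Q.~Zhang, \emph{Overlapping substitutions and
tilings}, arXiv:2407.18666, 2024.

\bibitem[Ebb82]{Ebb82}
H.-D.~Ebbinghaus, \emph{Undecidability of some domino connectability problems},
Z. Math. Logik Grundlag. Math. \textbf{28} (1982).

\bibitem[Fer07]{Fer07}
T.~Fernique, \emph{Local rule substitutions and stepped surfaces}, Theoret.
Comput. Sci. \textbf{380} (2007).

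\bibitem[Fra08]{Fra08}
N.~P.~Frank, \emph{A primer of substitution tilings of the Euclidean plane},
Expo. Math. \textbf{26} (2008); arXiv:0705.1142.

\bibitem[FS09]{FS09}
N.~P.~Frank and L.~Sadun, \emph{Topology of (some) tiling spaces without finite
local complexity}, Discrete Contin. Dyn. Syst. \textbf{23} (2009);
arXiv:math/0701424.

\bibitem[JK12]{JK12}
T.~Jolivet and J.~Kari, \emph{Consistency of multidimensional combinatorial
substitutions}, Theoret. Comput. Sci. \textbf{454} (2012), 178--188;
arXiv:1112.1841.

\bibitem[JK14]{JK14}
T.~Jolivet and J.~Kari, \emph{Undecidable properties of self-affine sets and
multi-tape automata}, Proceedings of MFCS 2014, Springer.

\bibitem[Kar02]{Kar02}
J.~Kari, \emph{Infinite snake tiling problems}, Proceedings of DLT 2002,
Springer.

\bibitem[Kar07]{Kar07}
J.~Kari, \emph{The tiling problem revisited}, Proceedings of MCU 2007,
Springer.

\bibitem[Rob71]{Rob71}
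R.~M.~Robinson, \emph{Undecidability and nonperiodicity for tilings of the
plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem[Rob78]{Rob78}
R.~M.~Robinson, \emph{Undecidable tiling problems in the hyperbolic plane},
Invent. Math. \textbf{44} (1978), 259--264.

\end{thebibliography}
\end{document}
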